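\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}
\title{Horoballs and group actions on locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Avramidi's theorem that, for any complete metric on a
finite volume locally symmetric manifold of noncompact type, the only
homotopically trivial isometry is the identity. Periodic flats and twisted
homology are replaced by the zero set of one explicit map, made from Busemann
functions.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to simplify the proof that the symmetries of a
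locally symmetric manifold, in an arbitrary complete metric, are detected by its
fundamental group. Let $X$ be a nonpositively curved symmetric space of dimension
$n\geq2$ without Euclidean factor, and let $\Gamma<\Isom(X)$ be a torsion-free
lattice, possibly reducible. Let $(M,g)$ be any complete Riemannian manifold
homeomorphic to $\Gamma\backslash X$. Its isometries induce outer automorphisms of
$\pi_1M=\Gamma$, giving a homomorphism
\[
\rho:\Isom(M,g)\to\Out(\Gamma).
\]

\begin{thm}[Avramidi \cite{Av13}]\label{main}
The only isometry of $(M,g)$ in the kernel of $\rho$ is the identity.
\end{thm}

In \cite{Av13} this is combined with Mostow--Prasad--Margulis rigidity to bound the
symmetry of $(M,g)$ and of its universal cover. Those deductions are unaffected,
and we do not repeat them.

We derive Theorem \ref{main} from a statement in which $g$ does not appear.
Identify $\widetilde M$ with $X$ as a topological space. Distances $d$ will always
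refer to the symmetric metric, which we may take to be the one given by the Killing
form. Call a subset of $X$ \emph{thick} if its image in $M$ is relatively compact.
Let $\Delta\subset X\times X$ be the diagonal, so that $X\times X-\Delta$ is
homotopy equivalent to $S^{n-1}$.

\begin{thm}\label{link}
There is a thick $\Gamma$-invariant set $W\subset X$ with the following property.
For every $R>0$ there is a compact oriented $n$-manifold $Y\subset W\times W$ such
that $d(x,y)=R$ for all $(x,y)\in\partial Y$, and $\partial Y$ represents a
generator of $H_{n-1}(X\times X-\Delta;\mathbb Z)$.
\end{thm}

An element of $\ker\rho$ has a lift that moves the points of $W$ a bounded distance,
and bounded moves cannot unlink $\partial Y$ from $\Delta$ once $R$ is large.
Theorem \ref{main} follows quickly from this. For compact $M$ one can take
$Y=\{o\}\times B(o,R)$. In general the ball runs deep into the cusps, where we have
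no control over the isometries of $g$. The remedy is to let $x$ move away from $o$
in the opposite direction as soon as $y$ starts down a cusp. Formula \eqref{V}
below does this, and it works because a generic point $o$ lies on no geodesic
running from cusp to cusp.

\subsection*{Related work}
The closed case of Theorem \ref{main} is due to Borel, see \cite{CR}. Avramidi
treated manifolds of nonzero Euler characteristic in \cite{Av14} and the general
case in \cite{Av13}. The latter proof starts from a maximal periodic flat and from
Pettet and Souto's bound \cite{PS} on the stabilizers of its lattice in the rational
Tits building. It then uses a spectral sequence, and compares ordinary homology,
homology with closed supports and homology of the end, all with twisted
coefficients, by Poincar\'e duality. None of these steps is needed here. We share
with \cite{Av13} its classical inputs: arithmeticity, the Borel--Serre
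bordification, and the theorems of Myers--Steenrod and Smith. We also keep its plan
of showing first that $\ker\rho$ is compact and then that it has no torsion, and its
use of the chains on a fixed set as a resolution over $\Fp[\Gamma]$. The idea that
compactness follows because $M$ cannot be pushed into its end (a theorem of
\cite{PS}) is credited there to Nguyen Phan.

Cycles that stay far from the diagonal underlie the van Kampen obstruction for
groups of Bestvina, Kapovich and Kleiner \cite{BKK}. Bestvina and Feighn \cite{BF}
established this mod $2$ obstruction for lattices, and Theorem \ref{link} is an
integral relative of their result with a different construction. Avramidi and
Nguyen Phan map thin parts to the ideal boundary in \cite{AP1}, and use intersection
numbers to keep a manifold out of its end in \cite{AP2}. For reduction theory in
terms of horoballs see \cite{Le}, and for chain maps of bounded displacement see
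\cite{KK}. To our knowledge the map \eqref{V} and its use here are new.

\section{Horoballs in locally symmetric spaces}
Recall that a Busemann function $b$ on $X$ is smooth and convex, and that
$-\nabla b$ is the unit vector field pointing to its center at infinity. A
\emph{chamber} will mean a closed Weyl chamber in the ideal boundary of $X$.
We need only the following form of classical reduction theory. In rank one it is the
familiar packing by disjoint horoballs. Section \ref{reduction} explains how to read
off the general case from \cite{BS}.

\begin{prp}\label{cusps}
There are Busemann functions $b_i$ and open sets $U_i\subset\{b_i<0\}$, indexed by
a countable (possibly empty) set $I$, such that:
\begin{enumerate}
\item The complement of $\bigcup U_i$ is thick.
\item All the $b_i$ are positive on some open ball. For each $x\in X$ and
$L\in\mathbb R$, only finitely many $i$ have $b_i(x)\leq L$.
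\item Call $J\subset I$ a \emph{simplex} if $\bigcap_{i\in J}U_i\neq\emptyset$.
Then a simplex $J$ has at most $\rank X$ elements, and the centers of the $b_i$,
$i\in J$, lie in one chamber.
\end{enumerate}
\end{prp}

\subsection{A generic base point}
A \emph{weight} is a function $w:I\to[0,\infty)$ whose support is a simplex or
empty. Put $\|w\|=\sum w_i$. Given a base point $o\in X$, write
\[
h_i=b_i(o),\qquad e_i=-\nabla b_i(o),\qquad e(w)=\sum w_ie_i\in T_oX.
\]

\begin{lem}\label{generic}
The point $o$ can be chosen so that all $h_i>0$, and so that $e(w)+e(w')\neq0$
whenever $w,w'$ are weights that are not both zero.
\end{lem}

\begin{proof}
For each nonempty simplex $J$ fix a chamber $C_J$ as in (3). Together these chambers
have countably many vertices. The union of the geodesics joining two given points at
infinity is either empty or a totally geodesic submanifold that splits off a line
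\cite{Eb}. As $X$ has no Euclidean factor, this union has measure zero. So there is
a point $o$ in the ball of (2) that lies on no geodesic joining two of the vertices.

The vectors at $o$ that point into a given chamber form a convex cone containing no
line. Hence, if $w\neq0$ has support $J$, then $e(w)$ is nonzero and points into
$C_J$. Suppose that $e(w)+e(w')=0$ with $w,w'$ not both zero. Then both are nonzero,
with supports $J,J'$ say, and the geodesic symmetry at $o$ sends a point of $C_J$ to
a point of $C_{J'}$. Being an isometry, it sends the smallest face containing the
first point onto the smallest face containing the second. It therefore sends a vertex
of $C_J$ to a vertex of $C_{J'}$, and $o$ lies on a geodesic joining these vertices.
This contradicts the choice of $o$.
\end{proof}

\subsection{The zero set}
Fix such a point $o$ and write $\bar x=\exp_o^{-1}(x)\in T_oX$. Let $W$ be a thick,
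open, $\Gamma$-invariant set containing $X-\bigcup U_i$. The cover of $X$ by $W$ and
the $U_i$ is locally finite by (2). Take a smooth partition of unity
$\chi+\sum w_i=1$, with $\chi$ supported in $W$ and $w_i$ in $U_i$. Then
$w(x)=(w_i(x))_{i\in I}$ is a weight for each $x$. Define $V:X\times X\to T_oX$ by
\begin{equation}\label{V}
V(x,y)=\chi(x)\chi(y)\,\bar x+e(w(x))+e(w(y)),
\end{equation}
and let $Z=V^{-1}(0)$.

\begin{lem}\label{zeros}
\begin{enumerate}
\item[(a)] $Z\subset W\times W$.
\item[(b)] $Z\cap\Delta=\{(o,o)\}$, and $V(x,y)=\bar x$ near $(o,o)$.
\item[(c)] For every $R$, the set $\{(x,y)\in Z: d(x,y)\leq R\}$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,y)\in Z$ and put $t=\chi(x)\chi(y)$. Note that
\begin{equation}\label{mass}
\|w(x)\|+\|w(y)\|=2-\chi(x)-\chi(y)\geq1-t.
\end{equation}
Thus $t=0$ would contradict Lemma \ref{generic}, which proves (a).

Convexity of $b_i$ along the geodesic from $o$ to $x$ gives
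$\langle e_i,\bar x\rangle\geq h_i-b_i(x)$. Here $b_i(x)<0$ if $x\in U_i$, and
$b_i(x)<d(x,y)$ if $y\in U_i$. Taking the inner product of the equation $V(x,y)=0$
with $\bar x$, and using $\|w(y)\|\leq1$, we obtain
\begin{equation}\label{key}
t\,|\bar x|^2+\sum_i\bigl(w_i(x)+w_i(y)\bigr)h_i\leq d(x,y).
\end{equation}
If $x=y$, this forces $w(x)=0$, hence $t=1$ and $x=o$. Also $\inf h_i>0$ by (2), so
all the $w_i$ vanish near $o$. This proves (b).

For (c), let $S$ be the set of weights with $\sum w_ih_i\leq R$. It is compact in
$\ell^1(I)$. Indeed, it is closed because simplices have bounded size, and its
elements satisfy $w_i\leq R/h_i$ and $\sum_{h_i>L}w_i\leq R/L$, where only finitely
many $i$ have $h_i\leq L$. So Lemma \ref{generic} gives $\eta>0$ such that
\[
|e(w)+e(w')|\geq\eta\quad\text{for all }w,w'\in S\text{ with }\|w\|+\|w'\|\geq\tfrac12 .
\]
Now suppose $d(x,y)\leq R$. By \eqref{key}, we have $w(x),w(y)\in S$ and
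$t|\bar x|^2\leq R$. If $t\geq\frac12$, then $|\bar x|^2\leq2R$. Otherwise
\eqref{mass} gives $t|\bar x|=|e(w(x))+e(w(y))|\geq\eta$, and so
$|\bar x|\leq R/\eta$. The set in (c) is therefore closed and bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
The tube $T=\{(x,y):d(x,y)\leq R\}$ is a smooth $2n$-manifold with boundary. By (a)
and (c), the set $Z\cap T$ has an open neighborhood $\Omega$ in $T$ whose closure is
a compact subset of $W\times W$. On $\overline\Omega-\Omega$ the function $|V|$ has a
positive lower bound. By Sard's theorem there are arbitrarily small $v\in T_oX$ that
are regular values of both $V|_\Omega$ and $V|_{\Omega\cap\partial T}$. For small
such $v$, the level set
\[
Y=\Omega\cap V^{-1}(v)
\]
is a compact oriented $n$-manifold with boundary in $\partial T$. By (b), if $v$ is
small enough then $Y$ meets $\Delta$ only at the point $(x,x)$ with $\bar x=v$, and
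agrees with $\{x\}\times X$ near that point. So $Y$ has intersection number $\pm1$
with $\Delta$. That is, it generates
$H_n(X\times X,X\times X-\Delta;\mathbb Z)$, which the boundary map identifies with
$H_{n-1}(X\times X-\Delta;\mathbb Z)$.
\end{proof}

\subsection{Compactness of the kernel}
An element of $K=\ker\rho$ has a lift to $X$ that acts on $\Gamma$ by an inner
automorphism. Correcting it by a covering translation, we get a lift $\phi$ that
commutes with $\Gamma$.

\begin{cor}\label{compact}
$K$ is a compact Lie group.
\end{cor}

\begin{proof}
The group $\Isom(M,g)$ is a Lie group acting properly on $M$ \cite{MS}, and $K$ is a
union of its components. So it suffices to show that $\phi(W)\cap W\neq\emptyset$ for
every lift $\phi$ as above. The continuous function $d(y,\phi y)$ is
$\Gamma$-invariant, hence bounded on $W$. Take $R$ larger than this bound, and $Y$ as
in Theorem \ref{link}. Sliding $y$ to $\phi y$ along a geodesic is a homotopy from
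$\partial Y$ to $(1\times\phi)\partial Y$ that avoids $\Delta$. Thus
$(1\times\phi)\partial Y$ does not bound in $X\times X-\Delta$, and
$(1\times\phi)Y\subset W\times\phi(W)$ must meet $\Delta$.
\end{proof}

\section{Homotopically trivial $\mathbb Z/p$-actions}
\subsection{Outline}
Every nontrivial compact Lie group has an element of prime order $p$. Suppose that
$K$ contains one, and let $\phi$ be a lift that commutes with $\Gamma$. Then $\phi^p$
lies in the center of $\Gamma$, which is trivial by the Borel density theorem
\cite[\S4.5]{Mo}. Let $F\subset X$ be the fixed set of $\phi$. We will move the cycle
$\partial Y$ into $F\times F$, where it can link the diagonal only if $\dim F=n$.

From now on homology has coefficients in $\Fp$, and \emph{acyclic} means having the
homology of a point. The next lemma is proved in Section \ref{smith}.

\begin{lem}\label{move}
\begin{enumerate}
\item[(a)] $F$ is a closed, acyclic submanifold of $\widetilde M$, orientable over $\Fp$.
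\item[(b)] There is $\delta>0$ such that every cycle in $W\times W$ is homologous,
within the $\delta$-neighborhood of its support, to a cycle in $F\times F$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{link} with $R=2\delta$. Then $\partial Y$ lies at distance
$R/\sqrt2>\delta$ from $\Delta$, and its class in $H_{n-1}(X\times X-\Delta)$ is
nonzero. By Lemma \ref{move}(b), this class comes from $H_{n-1}(F\times F-\Delta)$.
On the other hand, $F\times F$ is acyclic, so the exact sequence of the pair and the
Thom isomorphism for its diagonal give
\[
H_{n-1}(F\times F-\Delta)\cong H_n(F\times F,F\times F-\Delta)\cong H_{n-\dim F}(F).
\]
The last group vanishes unless $\dim F=n$. So $F$ is open as well as closed, and
$\phi$ is the identity. This contradiction shows that $K$ is trivial. \qed

\section{Smith theory}\label{smith}
Smith's theorem states that the fixed set of a smooth $\mathbb Z/p$-action on an
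acyclic manifold is acyclic, and in particular nonempty and connected
\cite[Chapter III]{Bre}. Nothing more about group actions is needed.

\begin{proof}[Proof of Lemma \ref{move}]
(a) The map $\phi$ is an isometry of the lift of $g$, so $F$ is a closed submanifold
in the smooth structure of $g$. It is acyclic by Smith's theorem. Orientability is
automatic for $p=2$. For odd $p$, the derivative of $\phi$ has no real eigenvalue on
the normal bundle of $F$, which gives this bundle a complex structure. Since
$\widetilde M$ is orientable, so is $F$.

(b) Put $\Lambda=\Gamma\times\Gamma$, and lift a triangulation of
$\Lambda\backslash(X\times X)$ to $X\times X$. Its simplicial chain complex $C_*$
consists of free $\Fp[\Lambda]$-modules. After ordering the vertices of the quotient,
we regard $C_*$ as a subcomplex of the singular complex $S_*(X\times X)$. Both
$F\times F$ and $X\times X$ are $\Lambda$-invariant and acyclic. The comparison
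theorem for resolutions \cite[I.7]{Bro} therefore provides a $\Lambda$-equivariant
chain map $\psi:C_*\to S_*(F\times F)$ and a $\Lambda$-equivariant chain homotopy
$D:C_*\to S_{*+1}(X\times X)$ with
\[
\partial Dc+D\partial c=c-\psi c .
\]
The closed simplices that meet $W\times W$, together with their faces, form finitely
many $\Lambda$-orbits. So there is $\delta$ such that, for each of these simplices
$\sigma$, the union of $\sigma$ and the support of $D\sigma$ has diameter less than
$\delta/2$.

A cycle $z$ in $W\times W$ lies in the subcomplex formed by the closed simplices that
meet its support. There it is homologous to a simplicial cycle $c$, and
$c-\psi c=\partial Dc$. Both homologies stay within $\delta$ of the support of $z$.
\end{proof}

\section{Proof of Proposition \ref{cusps}}\label{reduction}
The statement does not change if $\Gamma$ is replaced by a subgroup of finite index.
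It also passes to products: pull back the $b_i$ and $U_i$ from the factors, and
recall that the chambers of a product are the joins of chambers of the factors. By
Margulis's arithmeticity theorem \cite[Chapter IX]{Ma}, a finite cover of
$\Gamma\backslash X$ is a product of rank one manifolds and arithmetic manifolds.
This leaves two cases.

\subsection*{Case 1: rank one}
The cusps lift to a family of pairwise disjoint horoballs $U_i=\{b_i<0\}$ with thick
complement \cite[\S10]{BGS}. We may shrink them equivariantly to miss a given ball.
Disjointness gives (3). It also gives the finiteness in (2), because for $L>0$ a
horoball with $b_i(x)\leq L$ contains a unit ball centered within $L+1$ of $x$.

\subsection*{Case 2: arithmetic lattices}
Let $\Gamma$ be an arithmetic subgroup of a connected semisimple $\mathbb Q$-group
with Lie algebra $\mathfrak g$. Take $I$ to be the set of maximal proper rational
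parabolic subgroups $Q$, and fix $x_0\in X$. We use the following facts from
\cite[\S\S5, 7 and Theorem 9.3]{BS}.
\begin{itemize}
\item $X$ is the interior of a manifold with corners $\overline X$, on which $\Gamma$
acts freely, properly and cocompactly.
\item The boundary of $\overline X$ is a locally finite union of closed faces $E_Q$,
$Q\in I$, which $\Gamma$ permutes as it permutes the $Q$. A set of faces has a common
point only if the corresponding $Q$ contain a common rational parabolic subgroup.
\item For each point of $E_Q$ there is a rational parabolic $P\subset Q$, with
Langlands decomposition $N_PM_PA_P$, such that $x=uma\cdot x_0$ can tend to that point
only if $a^\alpha$ has a limit in $(0,\infty]$ for each simple root $\alpha$ of $A_P$,
and this limit is $\infty$ for the simple root $\alpha_Q$ that defines $Q$.
\end{itemize}

Each $x\in X$ determines a Euclidean norm on $\mathfrak g_{\mathbb R}$ through its
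Cartan involution. Fix a $\Gamma$-invariant lattice in $\mathfrak g_{\mathbb Q}$, and
let $\nu_Q(x)$ be the covolume, in this norm, of its intersection with the nilradical
$\mathfrak n_Q$. In the above coordinates
\[
\nu_Q(uma\cdot x_0)=\nu_Q(x_0)\,a^{-\lambda},
\]
where $\lambda$ is the sum, with multiplicities, of the roots of $A_P$ in
$\mathfrak n_Q$. This is a nonnegative combination of simple roots in which $\alpha_Q$
occurs, so $\nu_Q$ tends to $0$ at every point of $E_Q$. The same formula with $P=Q$
shows that $c_Q\log\nu_Q$ is a Busemann function whose center is fixed by $Q$, for a
constant $c_Q>0$ that takes only finitely many values. The numbers $\nu_Q(x)$ are the
lengths of distinct vectors of a lattice in $\bigwedge\mathfrak g_{\mathbb R}$, so only
finitely many of them lie below any given bound. Hence, for a large constant $c$, the
functions
\[
b_Q=c_Q\log\nu_Q+c
\]
satisfy (2).

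Give $\overline X$ a $\Gamma$-invariant metric, and let $U_Q$ consist of the points of
$X$ at distance less than $\varepsilon$ from $E_Q$. Everything is equivariant, the
faces are locally finite, and $\Gamma\backslash\overline X$ is compact. So for small
$\varepsilon$ we have $b_Q<0$ on $U_Q$ for all $Q$, and sets $U_Q$ have a common point
only if the corresponding faces do. The complement of $\bigcup U_Q$ in $X$ is invariant
and closed in $\overline X$, which gives (1). The subgroups $Q$ in a simplex contain a
common rational parabolic, so their number is at most the $\mathbb Q$-rank, and hence at
most $\rank X$. They also contain a common minimal real parabolic. This subgroup fixes
all the centers, and its fixed set at infinity is a chamber. This gives (3). \qed

\end{document}
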